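\documentclass[a4paper]{article}

\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nu}{\mathcal{N}_u}
\newcommand{\loc}{\mathrm{loc}}
\let\div\relax\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\set}[2]{\left\{ #1 \mid #2 \right\}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Semilinear second order variational problems in $L^\infty$ and the flatness of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S(u) = A : D^2u + b(x, u, Du)$ be an elliptic operator on a bounded Lipschitz domain, and let $E_\infty(u) = \esssup_\Omega |S(u)|$. Katzourakis and Moser showed that the almost-minimisers of $E_\infty$ satisfy a system of partial differential equations if the boundary is of class $C^3$, the boundary data are of class $C^2$, and $S$ admits a priori estimates. We characterise almost-minimisers without any of these assumptions. We then prove, for every $S$, that the system is necessary for all $C^2$ data if, and only if, the domain is Reifenberg flat with vanishing constant. This includes all $C^1$ domains. The statement fails for $C^{1, 1}$ data. We also give a negative answer to their question about uniqueness.
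\end{abstract}

\section{Introduction}

A functional defined by an essential supremum does not register what happens away from the set where the supremum is approached. Its minimisers therefore need not be unique and need not satisfy a differential equation. For first order problems, the classical remedy is to demand minimality on every subdomain \cite{Aronsson, Jensen}. The picture changes when the functional depends on second derivatives through an elliptic operator. Building on work of Moser and Schwetlick \cite{MS}, Katzourakis and Moser \cite{KM19} found that the ordinary minimiser of $\|\Delta u\|_{L^\infty}$ is unique and is determined by a system of equations, provided that the domain and the boundary data are regular enough. In \cite{KM23} they derived a corresponding system for semilinear operators. The purpose of this paper is to find out when that system is really necessary.

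We work in the setting of \cite{KM23}. Thus $\Omega \subseteq \R^n$ is a bounded Lipschitz domain, $A \in C^2(\overline{\Omega}; \R^{n \times n})$ is symmetric and uniformly positive definite, and $b = b(x, y, z)$ belongs to $C^2(\overline{\Omega} \times \R \times \R^n)$. No growth condition is imposed on $b$. We set
\begin{equation} \label{eq:S}
S(u) = A : D^2 u + b(x, u, Du)
\end{equation}
and study $E_\infty(u) = \esssup_\Omega |S(u)|$ on the space
\[
\W^{2, \infty}(\Omega) = \bigcap_{1 < q < \infty} \set{u \in W^{2, q}(\Omega)}{A : D^2 u \in L^\infty(\Omega)}.
\]
Boundary data are prescribed by restricting $E_\infty$ to $u_0 + \W_0^{2, \infty}(\Omega)$, where $\W_0^{2, \infty}(\Omega) = \W^{2, \infty}(\Omega) \cap W_0^{2, 2}(\Omega)$. Following \cite{KM23}, we call $u \in \W^{2, \infty}(\Omega)$ an \emph{almost-minimiser} if, for some $M \in \R$,
\[
E_\infty(u) \le E_\infty(u + \phi) + M \|\phi\|_{W^{1, \infty}(\Omega)}^2 \quad \text{for all } \phi \in \W_0^{2, \infty}(\Omega).
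\]
The linearisation of $S$ at $u$ and its formal adjoint are
\begin{align*}
S_u'\phi & = A : D^2\phi + b_z(x, u, Du) \cdot D\phi + b_y(x, u, Du) \phi, \\
S_u^* f & = \div\div(fA) - \div\bigl(f b_z(x, u, Du)\bigr) + f b_y(x, u, Du).
\end{align*}
Let $\Nu$ be the space of all $f \in L^1(\Omega)$ that solve $S_u^* f = 0$ weakly, in the sense that $\int_\Omega f S_u'\phi \, dx = 0$ for all $\phi \in C_0^\infty(\Omega)$. We say that $u$ \emph{satisfies the Euler-Lagrange system} if there are $e \ge 0$ and $f \in L^1(\Omega) \setminus \{0\}$ with
\begin{equation} \label{eq:EL}
|f| S(u) = ef \quad \text{almost everywhere}, \qquad S_u^* f = 0 \quad \text{weakly}.
\end{equation}

Any such $u$ is an almost-minimiser \cite[Theorem 2]{KM23}. The converse is proved in \cite[Theorem 4]{KM23} under three additional hypotheses: $\partial\Omega$ is of class $C^3$, the data $u_0$ belong to $C^2(\overline{\Omega})$, and $S$ is \emph{admissible}. The last condition means that, for large $p$ and fixed boundary data, a bound for $\|S(u)\|_{L^p(\Omega)}$ implies a bound for $\|u\|_{W^{2, p}(\Omega)}$.

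Two later papers prove results of this kind for boundaries and data of class $C^2$. Katzourakis and Moser \cite{KM24} consider functions that minimise $\|F(x, u, Du, A : D^2u)\|_{L^\infty}$ in a $W^{1, \infty}$-neighbourhood. There $A$ is constant, and the hypotheses, when specialised to \eqref{eq:S}, force $b$ to grow sublinearly. Carano, Katzourakis, and Moser \cite{CKM} treat linear systems in divergence form, and they suggest that the $C^2$ assumptions are only technical. We will see that the assumption on the boundary can be weakened considerably, but that neither assumption can be dropped.

The obstruction is that the boundary data alone may force $|S(u)|$ to be large near $\partial\Omega$. For $g \in L^\infty(\Omega)$ and a compact set $K \subseteq \partial\Omega$, write
\[
[g]_K = \lim_{r \searrow 0} \esssup \set{|g(x)|}{x \in \Omega,\ \dist(x, K) < r}.
\]
For a single point $\xi \in \partial\Omega$, we abbreviate $[g]_\xi = [g]_{\{\xi\}}$.

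\begin{definition}[Boundary energy]
The \emph{boundary energy} of $u \in \W^{2, \infty}(\Omega)$ is
\[
E_\partial(u) = \inf_{\phi \in \W_0^{2, \infty}(\Omega)} [S(u + \phi)]_{\partial\Omega}.
\]
\end{definition}

This number depends only on the boundary data of $u$, and it is a lower bound for $E_\infty$ on $u + \W_0^{2, \infty}(\Omega)$. Our first result requires none of the three hypotheses above.

\begin{theorem} \label{thm:general}
For $u \in \W^{2, \infty}(\Omega)$, the following statements are equivalent.
\begin{enumerate}
\item[(a)] The function $u$ is an almost-minimiser of $E_\infty$.
\item[(b)] For every $\phi \in \W_0^{2, \infty}(\Omega)$,
\[
\liminf_{t \searrow 0} \frac{E_\infty(u + t\phi) - E_\infty(u)}{t} \ge 0.
\]
\item[(c)] There are $f_k \in \Nu$ with $\|f_k\|_{L^1(\Omega)} = 1$ and $\int_\Omega f_k S(u) \, dx \to E_\infty(u)$.
\item[(d)] The function $u$ satisfies the Euler-Lagrange system, or $E_\infty(u) = E_\partial(u)$.
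\end{enumerate}
\end{theorem}

Note that (b) holds for a local minimiser with respect to any norm. Note also that an almost-minimiser violating the system must be a global minimiser.

Theorem \ref{thm:general} is modelled on the theory of extremal quasiconformal maps (see \cite{GL}). Statement (c) corresponds to the Hamilton-Krushkal condition, $E_\partial$ to the boundary dilatation, and (d) to Strebel's frame mapping criterion \cite{Strebel}. One-sided derivatives as in (b) have recently been studied for general supremal functionals by Katzourakis \cite{K26}.

Whether the second alternative in (d) can be excluded is a geometric question.

\begin{definition}[Asymptotic flatness] \label{def:flat}
We call $\Omega$ \emph{asymptotically flat} if for every $\epsilon > 0$ there is $r_0 > 0$ such that for all $\xi \in \partial\Omega$ and $r \in (0, r_0]$, some unit vector $\nu$ satisfies
\begin{equation} \label{eq:flat}
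\set{x \in B_r(\xi)}{(x - \xi) \cdot \nu > \epsilon r} \subseteq \Omega \cap B_r(\xi) \subseteq \set{x}{(x - \xi) \cdot \nu > -\epsilon r}.
\end{equation}
\end{definition}

Such domains are also known as Reifenberg flat with vanishing constant \cite{KT}. Every $C^1$ domain is asymptotically flat, and so are some others, for instance a planar domain bounded near $0$ by the graph of $t \sin\log\log(1/|t|)$ and smooth elsewhere. A corner of any angle destroys the property. The following is our main result.

\begin{theorem} \label{thm:main}
For any operator $S$ of the form \eqref{eq:S}, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The domain $\Omega$ is asymptotically flat.
\item[(ii)] For every $u_0 \in \W^{2, \infty}(\Omega)$ with $A : D^2u_0 \in C^0(\overline{\Omega})$, every almost-minimiser in $u_0 + \W_0^{2, \infty}(\Omega)$ satisfies the Euler-Lagrange system.
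\item[(iii)] For every $u_0 \in C^2(\overline{\Omega})$, every minimiser $u$ of $E_\infty$ in $u_0 + \W_0^{2, \infty}(\Omega)$ satisfies $|S(u)| = E_\infty(u)$ almost everywhere.
\end{enumerate}
If $b$ is affine in $(y, z)$, then they are also equivalent to the following.
\begin{enumerate}
\item[(iv)] For every $u_0 \in C^2(\overline{\Omega})$, the functional $E_\infty$ has exactly one minimiser in $u_0 + \W_0^{2, \infty}(\Omega)$.
\end{enumerate}
\end{theorem}

Thus \cite[Theorem 4]{KM23} is true without admissibility and on all $C^1$ domains, and (i) is the exact condition on the boundary. The condition on the data cannot be weakened to $u_0 \in C^{1, 1}(\overline{\Omega})$. Indeed, for $S = \Delta$ and $n \ge 2$, Proposition \ref{prp:explicit} below gives $C^{1, 1}$ data on \emph{every} bounded Lipschitz domain for which the system has no solution. On a cube, these data are a polynomial. On a general domain violating (i), our counterexample to (iii) has data that are $C^2$ and smooth away from one point. We do not determine the domains for which (iii) holds for all $C^\infty$ data, nor do we treat the more general functionals of \cite{KM24, CKM}.

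The uniqueness of minimisers, and of solutions of \eqref{eq:EL}, for semilinear operators was left open in \cite{KM23}. Under a convexity assumption, uniqueness is proved in \cite{KM24}. We show that it fails in general, even when all the hypotheses of \cite{KM23} hold and even when $S$ obeys the comparison principle.

\begin{theorem} \label{thm:nonuniqueness}
Let $\Omega = B_1(0)$.
\begin{enumerate}
\item[(i)] For $n \ge 1$ and $u_0(x) = |x|^2/(2n)$, there is $g \in C_0^\infty(\R)$ such that for $S(u) = \Delta u + g(u)$, the functional $E_\infty$ has two distinct minimisers in $u_0 + \W_0^{2, \infty}(\Omega)$.
\item[(ii)] For $n \ge 2$ and $u_0(x) = x_1^3$, the same is true for $S(u) = \Delta u + b(x, u)$ with a suitable bounded function $b \in C^\infty(\overline{\Omega} \times \R)$ satisfying $b_y \le 0$.
\end{enumerate}
In both cases, $S$ is admissible and both minimisers satisfy the Euler-Lagrange system.
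\end{theorem}

We do not approximate $E_\infty$ by $L^p$-norms, which is the step that requires admissibility in \cite{KM23}. Instead, we linearise first and then use duality. Section \ref{sec:linear} contains the linear theory, and Theorem \ref{thm:general} is proved in Section \ref{sec:general}. In Section \ref{sec:boundary} we compute the boundary energy and relate it to flatness by means of a free boundary problem. Theorem \ref{thm:main} follows in Section \ref{sec:necessity}, and the last section contains the examples.

\section{The linearised problem} \label{sec:linear}

We extend $A$ to a bounded, Lipschitz, uniformly positive definite matrix field on $\R^n$, and we extend functions in $W_0^{2, q}(\Omega)$ by $0$. Every $\phi \in \W_0^{2, \infty}(\Omega)$ then belongs to $C^1(\R^n)$, with $\phi = 0$ and $D\phi = 0$ outside of $\Omega$. Therefore, for any $u \in \W^{2, \infty}(\Omega)$,
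\begin{equation} \label{eq:lower-order}
\bigl[S(u + \phi) - S(u) - A : D^2\phi\bigr]_{\partial\Omega} = \bigl[S_u'\phi - A : D^2\phi\bigr]_{\partial\Omega} = 0.
\end{equation}
Interior estimates \cite[Theorem 9.11]{GT}, applied to the extended functions, give
\begin{equation} \label{eq:CZ}
\|\phi\|_{W^{2, q}(\Omega)} \le C\left(\|A : D^2\phi\|_{L^q(\Omega)} + \|\phi\|_{L^q(\Omega)}\right)
\end{equation}
for $\phi \in W_0^{2, q}(\Omega)$ and $1 < q < \infty$. In the same way, interior regularity \cite[Lemma 9.16]{GT} shows that any $\phi \in W_0^{2, 2}(\Omega)$ with $A : D^2\phi \in L^\infty(\Omega)$ belongs to $\W_0^{2, \infty}(\Omega)$.

We will use the following facts from \cite{KM23}. They hold on any bounded Lipschitz domain, for any $S$, and for any $u \in \W^{2, \infty}(\Omega)$.
\begin{enumerate}
\item[(F1)] If $u$ satisfies \eqref{eq:EL} with $f \not\equiv 0$, then $u$ is an almost-minimiser. Moreover, $f \neq 0$ almost everywhere, so that $S(u) = E_\infty(u) \sgn f$ almost everywhere (Theorem 2 and its proof).
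\item[(F2)] A subset of $\Nu$ that is bounded in $L^1(\Omega)$ is bounded in $W^{1, 1}(\Omega')$ for every $\Omega' \Subset \Omega$ (Lemma 6).
\item[(F3)] If $f \in \Nu$, then $\int_\Omega f S_u'\phi \, dx = 0$ for all $\phi \in \W_0^{2, \infty}(\Omega)$ (Lemma 7).
\end{enumerate}
As observed in the same paper, we also have $\Nu \neq \{0\}$. Indeed, $S_u^*$ can be written in divergence form with bounded coefficients. By the Fredholm alternative \cite[Theorem 8.6]{GT}, it annihilates either a non-zero element of $W_0^{1, 2}(\Omega)$ or an element of $1 + W_0^{1, 2}(\Omega)$. In particular, if $E_\infty(u) = 0$, then $u$ satisfies the Euler-Lagrange system with $e = 0$.

\begin{lemma} \label{lem:duality}
Let $u \in \W^{2, \infty}(\Omega)$ and $\sigma \in L^\infty(\Omega)$. Then
\[
\min_{\phi \in \W_0^{2, \infty}(\Omega)} \|\sigma + S_u'\phi\|_{L^\infty(\Omega)} = \sup\left\{\int_\Omega f\sigma \, dx \Bigm| f \in \Nu,\ \|f\|_{L^1(\Omega)} = 1\right\},
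\]
and the minimum is attained.
\end{lemma}

\begin{proof}
Let $m$ denote the supremum. By (F3), we have $\|\sigma + S_u'\phi\|_{L^\infty(\Omega)} \ge m$ for every $\phi \in \W_0^{2, \infty}(\Omega)$. By the Hahn-Banach theorem, there is $\tilde{\sigma} \in L^\infty(\Omega)$ with $\|\tilde{\sigma}\|_{L^\infty(\Omega)} = m$ such that
\begin{equation} \label{eq:HB}
\int_\Omega f(\tilde{\sigma} - \sigma) \, dx = 0 \quad \text{for all } f \in \Nu.
\end{equation}
Fix $q = n + 1$. Inequality \eqref{eq:CZ} implies that
\[
\|\phi\|_{W^{2, q}(\Omega)} \le C\left(\|S_u'\phi\|_{L^q(\Omega)} + \|\phi\|_{W^{1, q}(\Omega)}\right)
\]
for $\phi \in W_0^{2, q}(\Omega)$. Since the embedding into $W^{1, q}(\Omega)$ is compact, the operator $S_u' \colon W_0^{2, q}(\Omega) \to L^q(\Omega)$ has closed range. Any $f \in L^{q'}(\Omega)$ that annihilates this range belongs to $\Nu$. Hence \eqref{eq:HB} shows that $\tilde{\sigma} - \sigma = S_u'\phi$ for some $\phi \in W_0^{2, q}(\Omega)$. As $q > n$, both $\phi$ and $D\phi$ are bounded, and thus so is $A : D^2\phi$. It follows that $\phi \in \W_0^{2, \infty}(\Omega)$, and $\|\sigma + S_u'\phi\|_{L^\infty(\Omega)} = m$.
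\end{proof}

\section{Characterisation of almost-minimisers} \label{sec:general}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Set $e = E_\infty(u)$. It is clear that (a) implies (b).

Assume (b) and fix $\phi \in \W_0^{2, \infty}(\Omega)$. Taylor's theorem gives
\[
S(u + t\phi) = (1 - t)S(u) + t\bigl(S(u) + S_u'\phi\bigr) + O(t^2)
\]
in $L^\infty(\Omega)$ as $t \searrow 0$. Hence
\[
E_\infty(u + t\phi) \le e + t\left(\|S(u) + S_u'\phi\|_{L^\infty(\Omega)} - e\right) + O(t^2),
\]
and (b) implies that $\|S(u) + S_u'\phi\|_{L^\infty(\Omega)} \ge e$. For $\sigma = S(u)$, the minimum in Lemma \ref{lem:duality} is therefore $e$. This proves (c).

Now assume (c). By (F2) and Rellich's theorem, we may suppose that $f_k \to f$ in $L_\loc^1(\Omega)$ and almost everywhere. Then $f \in L^1(\Omega)$ by Fatou's lemma, and $f \in \Nu$. The functions $e|f_k| - f_k S(u)$ are non-negative, and their integrals tend to $0$. Using Fatou's lemma again, we obtain $fS(u) = e|f|$ almost everywhere. Multiplication by $\sgn f$ turns this into $|f|S(u) = ef$. So if $f \not\equiv 0$, then $u$ satisfies the Euler-Lagrange system.

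If $f \equiv 0$, then the mass of $f_k$ in any compact subset of $\Omega$ tends to $0$. For every $\phi \in \W_0^{2, \infty}(\Omega)$, we conclude with (F3) and \eqref{eq:lower-order} that
\[
e = \lim_{k \to \infty} \int_\Omega f_k\bigl(S(u) + S_u'\phi\bigr) \, dx \le [S(u) + S_u'\phi]_{\partial\Omega} = [S(u + \phi)]_{\partial\Omega}.
\]
Thus $e \le E_\partial(u)$. The reverse inequality always holds, so we have (d).

Finally, assume (d). If $u$ satisfies the system, then (a) follows from (F1). If $E_\infty(u) = E_\partial(u)$, then $u$ minimises $E_\infty$ in $u + \W_0^{2, \infty}(\Omega)$, and (a) holds with $M = 0$.
\end{proof}

\section{Behaviour near the boundary} \label{sec:boundary}

For $\xi \in \partial\Omega$, define
\[
\kappa(\xi) = \inf_{\phi \in \W_0^{2, \infty}(\Omega)} [1 + A : D^2\phi]_\xi \in [0, 1].
\]
This function depends on $\Omega$ and $A$, but not on $b$. It determines the boundary energy of all sufficiently regular data.

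\begin{lemma} \label{lem:formula}
Let $u_0 \in \W^{2, \infty}(\Omega)$ with $A : D^2u_0 \in C^0(\overline{\Omega})$. Then
\begin{equation} \label{eq:local-energy}
\inf_{\phi \in \W_0^{2, \infty}(\Omega)} [S(u_0 + \phi)]_\xi = \kappa(\xi) |S(u_0)(\xi)|
\end{equation}
for every $\xi \in \partial\Omega$, and
\[
E_\partial(u_0) = \sup_{\xi \in \partial\Omega} \kappa(\xi) |S(u_0)(\xi)|.
\]
\end{lemma}

\begin{proof}
The function $S(u_0)$ is continuous on $\overline{\Omega}$. By \eqref{eq:lower-order}, we therefore have $[S(u_0 + \phi)]_\xi = [S(u_0)(\xi) + A : D^2\phi]_\xi$. This gives \eqref{eq:local-energy}, and it shows that $E_\partial(u_0)$ is at least the stated supremum.

Let $m$ be any number larger than the supremum. By \eqref{eq:local-energy} and compactness, there are finitely many open balls $U_i$ covering $\partial\Omega$ and functions $\phi_i \in \W_0^{2, \infty}(\Omega)$ with $|S(u_0) + A : D^2\phi_i| \le m$ in $\Omega \cap U_i$. Choose non-negative $\eta_i \in C_0^\infty(U_i)$ with sum $1$ near $\partial\Omega$, and set $\phi = \sum_i \eta_i\phi_i$. The difference $A : D^2\phi - \sum_i \eta_i A : D^2\phi_i$ is continuous and vanishes on $\partial\Omega$. Hence $[S(u_0 + \phi)]_{\partial\Omega} \le m$.
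\end{proof}

The rest of this section shows that $\kappa \equiv 0$ exactly when $\Omega$ is asymptotically flat. We write $d(x) = \dist(x, \R^n \setminus \Omega)$. In \cite[Lemma 8]{KM23}, the boundary data are corrected by a multiple of $d^2$, and this is why a $C^3$ boundary is needed there. We replace $d^2$ by a function assembled from quadratic polynomials, as in Whitney's extension theorem.

\begin{proposition} \label{prp:flat}
If $\Omega$ is asymptotically flat, then $\kappa \equiv 0$.
\end{proposition}

\begin{proof}
A Whitney decomposition \cite[Chapter VI]{Stein} provides points $x_j \in \Omega$ with $d_j = d(x_j) \to 0$, balls $U_j = B_{d_j/8}(x_j)$, each of which meets a bounded number of the others, and functions $\eta_j \in C_0^\infty(U_j)$ such that $\sum_j \eta_j = 1$ in $\Omega$ and $|D^m\eta_j| \le Cd_j^{-m}$ for $m = 0, 1, 2$.

Let $\xi_j \in \partial\Omega$ be a nearest point to $x_j$, and set $r_j = 4d_j$. Choose unit vectors $\nu_j$ and numbers $\epsilon_j \to 0$ such that \eqref{eq:flat} holds for $(\xi_j, r_j, \nu_j, \epsilon_j)$. Define $\ell_j(x) = (x - \xi_j) \cdot \nu_j$. We claim that whenever $\epsilon_j < \frac{1}{2}$,
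\begin{equation} \label{eq:distance}
|d - \ell_j| \le \epsilon_j r_j \quad \text{in } B_{d_j}(x_j).
\end{equation}
Let $x \in B_{d_j}(x_j)$. Then $x \in \Omega$ and $|x - \xi_j| < r_j/2$. The orthogonal projection of $x$ onto the hyperplane $\{\ell_j = -\epsilon_j r_j\}$ lies in $B_{r_j}(\xi_j) \setminus \Omega$, so $d(x) \le \ell_j(x) + \epsilon_j r_j$. A nearest point $\zeta \notin \Omega$ to $x$ also lies in $B_{r_j}(\xi_j)$. Hence $\ell_j(\zeta) \le \epsilon_j r_j$, and $d(x) \ge \ell_j(x) - \epsilon_j r_j$. This proves \eqref{eq:distance}.

Suppose that $U_j \cap U_k \neq \emptyset$. Then $\frac{7}{9} \le d_k/d_j \le \frac{9}{7}$ and $U_j \subseteq B_{d_k}(x_k)$. By \eqref{eq:distance}, we have $|\ell_j - \ell_k| = o(d_j)$ in $U_j$ as $j \to \infty$, uniformly in all such $k$. Since these functions are affine, it also follows that $|\nu_j - \nu_k| = o(1)$. The polynomials
\[
P_j = -\frac{\ell_j^2}{2A(x_j) : \nu_j \otimes \nu_j}
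\]
therefore satisfy $|D^m P_j| \le Cd_j^{2 - m}$ and $|D^m(P_j - P_k)| = o(d_j^{2 - m})$ in $U_j$ for $m = 0, 1, 2$. Moreover, $A(x_j) : D^2P_j = -1$.

Set $\phi = \sum_k \eta_k P_k$. The partial sums belong to $C_0^\infty(\Omega)$ and are bounded in $C^2(\overline{\Omega})$, so $\phi \in \W_0^{2, \infty}(\Omega)$. In $U_j$, we have $\phi - P_j = \sum_k \eta_k(P_k - P_j)$, and thus $D^2\phi = D^2P_j + o(1)$. As $A$ is uniformly continuous, we conclude that $[1 + A : D^2\phi]_{\partial\Omega} = 0$.
\end{proof}

For the converse, we need a quadratic growth estimate with a constant that does not depend on the function. The proof is a compactness argument of a type familiar from free boundary problems (compare \cite[Section 3]{CKS}).

\begin{lemma} \label{lem:growth}
There is a constant $C_0 = C_0(\Omega, A)$ with the following property. If $\phi \in \W_0^{2, \infty}(\Omega)$ and $\xi \in \partial\Omega$ satisfy $[A : D^2\phi]_\xi < M$, then
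\[
|\phi| \le C_0 M d^2 \quad \text{and} \quad |D\phi| \le C_0 M d
\]
in some neighbourhood of $\xi$.
\end{lemma}

\begin{proof}
We first show that there is $\delta \in (0, 1]$ such that
\begin{equation} \label{eq:one-step}
\sup_{B_{r/2}(\zeta)} |\phi| \le \frac{1}{8} \max\left\{\sup_{B_r(\zeta)} |\phi|,\ \frac{r^2}{\delta} \|A : D^2\phi\|_{L^\infty(B_r(\zeta))}\right\}
\end{equation}
for all $\phi \in \W_0^{2, \infty}(\Omega)$, $\zeta \in \partial\Omega$, and $r \le \delta$. Suppose that this fails for $\delta = 1/k$ and some $\phi_k$, $\zeta_k$, $r_k$, for every $k \in \N$. Divide $\phi_k(\zeta_k + r_k x)$ by the corresponding maximum. This gives functions $\psi_k$ with
\[
|\psi_k| \le 1 \quad \text{and} \quad |A(\zeta_k + r_k x) : D^2\psi_k| \le \frac{1}{k} \quad \text{in } B_1(0),
\]
while $\sup_{B_{1/2}(0)} |\psi_k| > \frac{1}{8}$. Because $\Omega$ is a Lipschitz domain, $\psi_k$ vanishes in a ball in $B_1(0)$ whose radius is independent of $k$. By interior $W^{2, q}$-estimates, a subsequence converges locally uniformly to a solution $\psi \not\equiv 0$ of a homogeneous elliptic equation with constant coefficients. But $\psi$ is analytic and vanishes in a ball, a contradiction.

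Now choose $R \le \delta$ such that $|A : D^2\phi| \le M$ in $B_{2R}(\xi)$. For $\zeta \in \partial\Omega \cap B_R(\xi)$, set $m(r) = r^{-2}\sup_{B_r(\zeta)} |\phi|$. Then \eqref{eq:one-step} gives $m(r/2) \le \frac{1}{2}\max\{m(r), M/\delta\}$ for $r \le R$, and by induction,
\[
m(2^{-i}R) \le \max\left\{2^{-i}R^{-2}\|\phi\|_{L^\infty(\Omega)},\ M/\delta\right\}.
\]
Hence there is $R' > 0$, independent of $\zeta$, such that $m(r) \le 4M/\delta$ for all $r \le R'$. The interior $W^{2, q}$-estimate for $q > n$, rescaled to $B_r(\zeta)$, then gives $|D\phi| \le CMr$ in $B_{r/2}(\zeta)$, where $C = C(\Omega, A)$. For $x \in \Omega$ close to $\xi$, we apply these bounds with a nearest boundary point $\zeta$ and with $r = 3d(x)$.
\end{proof}

We also use the following special case of a theorem of Caffarelli, Karp, and Shahgholian \cite[Theorem II]{CKS}. \emph{Let $G \subseteq \R^n$ be a domain with $0 \in \partial G$, the complement of which contains a non-empty open cone with vertex $0$. Suppose that $\Delta U = \mathbf{1}_G$ in $\R^n$, that $U = |DU| = 0$ outside of $G$, and that $|U(x)| \le C(1 + |x|^2)$. Then $U(x) = \frac{1}{2}(\max\{x \cdot \nu, 0\})^2$ for some unit vector $\nu$.}

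The next statement is related to the work of Blank \cite{Blank}, where the same notion of flatness arises in the obstacle problem with a continuous right-hand side.

\begin{proposition} \label{prp:rigidity}
If $\kappa \equiv 0$, then $\Omega$ is asymptotically flat.
\end{proposition}

\begin{proof}
Suppose not. Then $n \ge 2$, and there are $\epsilon > 0$, points $\xi_k \in \partial\Omega$, and radii $r_k \to 0$ such that \eqref{eq:flat} fails for $(\xi_k, r_k)$ and every $\nu$. We may assume that $\xi_k \to \xi$. After a rotation, $\Omega$ coincides near $\xi$ with $\{x_n > \gamma(x')\}$ for a Lipschitz function $\gamma \colon \R^{n - 1} \to \R$. Passing to a subsequence, we may assume that the functions
\[
\gamma_k(x') = \frac{\gamma(\xi_k' + r_k x') - \gamma(\xi_k')}{r_k}
\]
converge locally uniformly to a Lipschitz function $\gamma_\infty$ with $\gamma_\infty(0) = 0$. Let $G = \{x_n > \gamma_\infty(x')\}$.

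Since $\kappa(\xi) = 0$, for every $i \in \N$ there is $\phi_i \in \W_0^{2, \infty}(\Omega)$ with $[A : D^2\phi_i - 1]_\xi < 1/i$. By Lemma \ref{lem:growth}, there is $R_i > 0$ such that
\[
|A : D^2\phi_i - \mathbf{1}_\Omega| \le \frac{1}{i} \quad \text{and} \quad |\phi_i| \le 2C_0 d^2 \quad \text{in } B_{R_i}(\xi).
\]
After passing to a further subsequence of $(\xi_k, r_k)$, we have $B_{ir_i}(\xi_i) \subseteq B_{R_i}(\xi)$ for all $i$. The functions $U_i(x) = r_i^{-2}\phi_i(\xi_i + r_i x)$ then satisfy $|U_i(x)| \le 2C_0|x|^2$ in $B_i(0)$. By interior estimates, a subsequence converges in $C_\loc^1(\R^n)$, and weakly in $W_\loc^{2, 2}(\R^n)$, to a function $U$ with
\[
A(\xi) : D^2U = \mathbf{1}_G, \qquad U = |DU| = 0 \text{ outside of } G, \qquad |U(x)| \le 2C_0|x|^2.
\]
A linear change of variables turns $A(\xi) : D^2$ into the Laplacian, and the complement of $G$ contains an open cone with vertex $0$. The theorem quoted above shows that $\mathbf{1}_G$ agrees almost everywhere with the characteristic function of a half-space. Hence $\gamma_\infty$ is linear. But then \eqref{eq:flat} does hold for $(\xi_k, r_k)$ when $k$ is large, with $\nu$ the inner normal of $G$. This is a contradiction.
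\end{proof}

\section{Necessity of the equations} \label{sec:necessity}

A positive boundary energy does not by itself prevent the Euler-Lagrange system from holding, since the minimum of $E_\infty$ may be larger still. We therefore need to construct data for which the two numbers coincide.

\begin{proposition} \label{prp:counterexample}
Suppose that $\kappa(\xi) > 0$ for some $\xi \in \partial\Omega$. Then there are $u_0 \in C^2(\R^n) \cap C^\infty(\R^n \setminus \{\xi\})$ and a minimiser $u$ of $E_\infty$ in $u_0 + \W_0^{2, \infty}(\Omega)$ such that
\[
\esssup_{\Omega'} |S(u)| < E_\infty(u) \quad \text{for every } \Omega' \Subset \Omega.
\]
In particular, there are infinitely many minimisers.
\end{proposition}

\begin{proof}
We may assume that $\xi = 0$. Write $b_0(x) = b(x, 0, 0)$, and fix $N > 0$ so large that the number $e = N\kappa(0)$ satisfies $e \ge \sup_\Omega |b_0| + 1$. The polynomial
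\[
Q(x) = \frac{N - b_0(0)}{2\tr A(0)} |x|^2
\]
satisfies $S(Q)(0) = N$. Let $\epsilon_k = 2^{-k}\tau$ for $k \in \N$, where $\tau \in (0, 1]$ will be chosen later. In this proof, $C$ denotes constants that are independent of $k$ and $\tau$.

By \eqref{eq:local-energy}, there are $\phi_k \in \W_0^{2, \infty}(\Omega)$ such that $v_k = Q + \phi_k$ satisfies $[S(v_k)]_0 < e + \epsilon_k$. Then $[A : D^2\phi_k]_0 < 2N + 1$ by \eqref{eq:lower-order}. Lemma \ref{lem:growth} shows that for any sufficiently small $R_k \in (0, \epsilon_k]$,
\begin{equation} \label{eq:v_k}
|S(v_k)| \le e + \epsilon_k, \quad |A : D^2\phi_k| \le C, \quad |\phi_k| \le C|x|^2, \quad |D\phi_k| \le C|x|
\end{equation}
in $\Omega \cap B_{R_k}(0)$. The last two bounds hold for $v_k$ as well.

We join the functions $v_k$ with logarithmic cut-off functions. Fix a smooth function $\vartheta \colon \R \to [0, 1]$ with $\vartheta = 1$ in $(-\infty, -2]$ and $\vartheta = 0$ in $[-1, \infty)$. Set $\chi_k(x) = \vartheta\bigl(\epsilon_k \log(|x|/R_k)\bigr)$. Then $\chi_k \in C_0^\infty(B_{R_k}(0))$, with $\chi_k = 1$ near $0$ and
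\begin{equation} \label{eq:cut-off}
|x||D\chi_k| + |x|^2|D^2\chi_k| \le C\epsilon_k.
\end{equation}
We choose the radii one after the other so that $\chi_k = 1$ in $B_{R_{k + 1}}(0)$. Define
\[
\omega_k = (1 - 2^{-k})(\chi_k - \chi_{k + 1}) \ge 0, \qquad \omega = \sum_{k = 1}^\infty \omega_k,
\]
and
\[
u_0 = \omega Q, \qquad u = \sum_{k = 1}^\infty \omega_k v_k = u_0 + \sum_{k = 1}^\infty \omega_k\phi_k.
\]
In the annulus $T_k = B_{R_k}(0) \setminus B_{R_{k + 1}}(0)$, the only weights that may be non-zero are $\omega_k = (1 - 2^{-k})\chi_k$ and, if $k \ge 2$, also $\omega_{k - 1} = (1 - 2^{1 - k})(1 - \chi_k)$. Thus
\begin{equation} \label{eq:omega}
2^{-k} \le 1 - \omega \le 2^{1 - k} \quad \text{in } T_k.
\end{equation}

By \eqref{eq:cut-off} and \eqref{eq:omega}, we have $D^m(u_0 - Q) = o(|x|^{2 - m})$ as $x \to 0$ for $m = 0, 1, 2$. Hence $u_0 \in C^2(\R^n)$ and $S(u_0)(0) = N$. The functions $\omega_k\phi_k$ and $A : D^2(\omega_k\phi_k)$ are uniformly bounded and supported in $B_{R_k}(0)$, where $R_k \le 2^{-k}$. By \eqref{eq:CZ}, the series $\sum_k \omega_k\phi_k$ converges in $W_0^{2, 2}(\Omega)$. At most two of its terms are non-zero in each annulus, so $u \in u_0 + \W_0^{2, \infty}(\Omega)$.

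We now estimate $S(u)$ in $\Omega \cap T_k$. By \eqref{eq:v_k} and \eqref{eq:cut-off},
\[
\Bigl|A : D^2u - \sum_j \omega_j A : D^2v_j\Bigr| \le C\epsilon_k.
\]
Since $|x| \le \epsilon_k$ here, the values $b(x, u, Du)$ and $b(x, v_j, Dv_j)$, for the relevant indices $j \in \{k - 1, k\}$, differ from $b_0(x)$ by at most $C\epsilon_k$. Therefore,
\[
\Bigl|S(u) - \sum_j \omega_j S(v_j) - (1 - \omega)b_0\Bigr| \le C\epsilon_k.
\]
Using \eqref{eq:v_k} and \eqref{eq:omega}, we obtain
\[
|S(u)| \le \omega(e + 2\epsilon_k) + (1 - \omega)(e - 1) + C\epsilon_k \le e - 2^{-k} + (C + 2)2^{-k}\tau.
\]
If $\tau$ is small enough, then $|S(u)| \le e - 2^{-k - 1}$ in $\Omega \cap T_k$ for every $k$. Outside of $B_{R_1}(0)$, we have $u = 0$ and $|S(u)| = |b_0| \le e - 1$.

On the other hand, \eqref{eq:local-energy} shows that every $v \in u_0 + \W_0^{2, \infty}(\Omega)$ satisfies $E_\infty(v) \ge [S(v)]_0 \ge N\kappa(0) = e$. So $u$ is a minimiser with the required property. For any $\psi \in C_0^\infty(\Omega)$, the function $u + t\psi$ is another minimiser when $|t|$ is small.
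\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i), and let $u$ be an almost-minimiser with data $u_0$ as in (ii). Then $E_\partial(u) = E_\partial(u_0) = 0$ by Lemma \ref{lem:formula} and Proposition \ref{prp:flat}. By Theorem \ref{thm:general}, either $u$ satisfies the Euler-Lagrange system or $E_\infty(u) = 0$. We have seen in Section \ref{sec:linear} that the system holds in the latter case, too. Thus (i) implies (ii), and (ii) implies (iii) by (F1).

If (i) fails, then $\kappa \not\equiv 0$ by Proposition \ref{prp:rigidity}. Proposition \ref{prp:counterexample} then shows that (iii) and (iv) both fail.

It remains to deduce (iv) from (iii) when $b$ is affine in $(y, z)$. In this case $S(u_0 + \phi) = S(u_0) + S_{u_0}'\phi$, so a minimiser exists by Lemma \ref{lem:duality}. If $u_1$ and $u_2$ are minimisers, then so is $\frac{1}{2}(u_1 + u_2)$. By (iii),
\[
|S(u_1)| = |S(u_2)| = \tfrac{1}{2}|S(u_1) + S(u_2)|
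\]
almost everywhere, and hence $S(u_1) = S(u_2)$. The function $w = u_1 - u_2$, extended by $0$, therefore satisfies $|A : D^2w| \le C(|w| + |Dw|)$ in $\R^n$. For elliptic operators with Lipschitz coefficients, a solution of such an inequality that vanishes in an open set vanishes identically \cite[Theorem 17.2.6]{Hormander}. Thus $u_1 = u_2$.
\end{proof}

\section{Examples} \label{sec:examples}

We begin with an explicit example for the Laplacian. Any bounded Lipschitz domain can be brought into the position described below by a translation and a dilation.

\begin{proposition} \label{prp:explicit}
Let $n \ge 2$ and $S = \Delta$. Suppose that $\Omega \subseteq \{0 < x_2 < 1\}$ and $0 \in \partial\Omega$. Then
\[
u_0(x) = \tfrac{1}{2} x_1|x_1|(1 - x_2)
\]
minimises $E_\infty$ in $u_0 + \W_0^{2, \infty}(\Omega)$, but no function in this class satisfies the Euler-Lagrange system.
\end{proposition}

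Here $u_0 \in C^{1, 1}(\overline{\Omega})$. On the cube $(0, 1)^n$, it is a cubic polynomial.

\begin{proof}
We have $\Delta u_0 = (1 - x_2)\sgn x_1$ and $E_\infty(u_0) = 1$. For $t > 0$, the function
\[
f_t(x) = \frac{x_1(x_2 + t)}{|x + te_2|^{n + 2}}
\]
is harmonic near $\overline{\Omega}$, has the sign of $x_1$ in $\Omega$, and satisfies $|f_t| \le |x|^{-n}$ there. Hence $\int_\Omega x_2|f_t| \, dx \le C$ for a constant independent of $t$. Since $\Omega$ contains a truncated open cone with vertex $0$, Fatou's lemma shows that $\|f_t\|_{L^1(\Omega)} \to \infty$ as $t \searrow 0$. For any $v \in u_0 + \W_0^{2, \infty}(\Omega)$,
\[
E_\infty(v)\|f_t\|_{L^1(\Omega)} \ge \int_\Omega f_t\Delta v \, dx = \int_\Omega f_t\Delta u_0 \, dx \ge \|f_t\|_{L^1(\Omega)} - C.
\]
It follows that $E_\infty(v) \ge 1$. If $v$ satisfied the system with some $f \not\equiv 0$, then (F1) and (F3) would give
\[
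E_\infty(v)\|f\|_{L^1(\Omega)} = \int_\Omega f\Delta v \, dx = \int_\Omega f\Delta u_0 \, dx < \|f\|_{L^1(\Omega)},
\]
which is impossible.
\end{proof}

Both parts of Theorem \ref{thm:nonuniqueness} rest on the following continuity argument.

\begin{lemma} \label{lem:two}
Let $A$ be the identity matrix. Suppose that $u_1$ minimises $\|\Delta u\|_{L^\infty(\Omega)}$ in $u_0 + \W_0^{2, \infty}(\Omega)$, with minimum $e$. Let $\delta > 0$, and let $b \in C^\infty(\overline{\Omega} \times \R)$ be a bounded function with $b(x, y) = 0$ whenever $|y - u_1(x)| \le \delta$. Assume that
\[
\|\Delta w + b(x, w)\|_{L^\infty(\Omega)} < e
\]
for some $w \in u_0 + \W_0^{2, \infty}(\Omega)$. Then for some $t \in [0, 1)$, the functional $E^t(u) = \|\Delta u + tb(x, u)\|_{L^\infty(\Omega)}$ has two distinct minimisers in $u_0 + \W_0^{2, \infty}(\Omega)$.
\end{lemma}

\begin{proof}
Let $m(t)$ be the infimum of $E^t$ in this class. Then $m$ is Lipschitz continuous, because $b$ is bounded. Moreover, $m(t) \le E^t(u_1) = e$ for all $t$, with $m(0) = e$ and $m(1) < e$. Let $t$ be the largest number in $[0, 1]$ with $m(t) = e$. Then $t < 1$, and $u_1$ minimises $E^t$.

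Choose $t_k \searrow t$ and $w_k \in u_0 + \W_0^{2, \infty}(\Omega)$ with $E^{t_k}(w_k) < e$. We must have $\|w_k - u_1\|_{L^\infty(\Omega)} > \delta$, for otherwise $E^{t_k}(w_k) = \|\Delta w_k\|_{L^\infty(\Omega)} \ge e$. The functions $\Delta w_k$ are uniformly bounded, so $(w_k)$ is bounded in $W^{2, q}(\Omega)$ for every $q < \infty$. A subsequence converges uniformly, and weakly in these spaces, to some $u_2 \in u_0 + \W_0^{2, \infty}(\Omega)$ with $E^t(u_2) \le e$. Thus $u_2$ minimises $E^t$ as well, and $\|u_2 - u_1\|_{L^\infty(\Omega)} \ge \delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniqueness}]
An operator $\Delta u + b(x, u)$ with bounded $b$ is admissible by the $L^p$-estimates for the Laplacian, and its minimisers satisfy the Euler-Lagrange system by Theorem \ref{thm:main}. So it suffices to verify the hypotheses of Lemma \ref{lem:two} with a nonlinearity of the required form.

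For (i), take $u_1 = u_0$. Every competitor $u$ satisfies $\int_\Omega \Delta u \, dx = |\Omega|$, so $u_1$ minimises $\|\Delta u\|_{L^\infty(\Omega)}$ and $e = 1$. Choose a smooth function $\rho \colon (0, 1] \to (0, \infty)$ with $\rho(r) = r^{1 - n}/n$ for $r \ge \frac{1}{4}$ and $\rho(r) = r$ near $0$. Define
\[
w(x) = \frac{1}{2n} - \int_{|x|}^1 \rho(r) \, dr.
\]
This is a smooth function in $u_0 + \W_0^{2, \infty}(\Omega)$, and it is strictly increasing in $|x|$. It is harmonic for $|x| \ge \frac{1}{4}$, and $\Delta w = n$ near $0$. Its value at $|x| = \frac{1}{4}$ is a negative number, say $-\delta$, because $\rho \ge 1/n$ in $[\frac{1}{4}, 1]$. Hence $\Delta w = -g(w)$ for a smooth function $g$ on the range of $w$, which is constant near $w(0)$ and vanishes for $y \ge -\delta$. Extend it to $g \in C_0^\infty(\R)$ with $g = 0$ in $[-\delta, \infty)$. Since $u_1 \ge 0$, Lemma \ref{lem:two} applies to $b(x, y) = g(y)$.

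For (ii), let $u_1$ be the minimiser of $\|\Delta u\|_{L^\infty(\Omega)}$, which is unique by Theorem \ref{thm:main}. By uniqueness, $u_1$ is odd in $x_1$. The minimum $e$ is positive, as every competitor satisfies $\int_\Omega x_1\Delta u \, dx = 6\int_\Omega x_1^2 \, dx$. By Theorem \ref{thm:main} and (F1), we have $\Delta u_1 = e\sgn f$ for a harmonic function $f \not\equiv 0$. Choose a closed ball $K \subseteq \Omega \cap \{x_1 > 0\}$ on which $f$ has no zeros. Then $\Delta u_1$ is constant near $K$, and $u_1$ is smooth there. Fix a smooth function $c \ge 0$, not identically $0$, with support in $K$. The operator
\[
T(u) = \Delta u - c(x)\bigl(u - u_1(x)\bigr)
\]
is of the form \eqref{eq:S}, and $T(u_1) = \Delta u_1$.

We claim that $u_1$ does not minimise $\|T(u)\|_{L^\infty(\Omega)}$. Otherwise, Theorem \ref{thm:main} and (F1) provide a solution $h$ of $\Delta h = ch$, necessarily smooth in $\Omega$, such that $h \neq 0$ and $\Delta u_1 = e\sgn h$ almost everywhere. As $\Delta u_1$ is odd in $x_1$, the function $h$ vanishes on $\Omega \cap \{x_1 = 0\}$. Set
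\[
\tilde{h}(x) = h(x) + h(-x_1, x_2, \dotsc, x_n),
\]
and let $K^*$ be the mirror image of $K$. Then $\tilde{h}$ is harmonic in $\Omega \setminus (K \cup K^*)$, which is connected because $n \ge 2$. Moreover, $\tilde{h}$ and $D\tilde{h}$ vanish on $\Omega \cap \{x_1 = 0\}$. Hence $\tilde{h} = 0$ outside of $K \cup K^*$, and
\[
0 = \int_\Omega \Delta\tilde{h} \, dx = 2\int_K ch \, dx.
\]
But $h$ has the same strict sign as $f$ almost everywhere in $K$. This contradiction proves the claim.

So there is $w \in u_0 + \W_0^{2, \infty}(\Omega)$ with $\|T(w)\|_{L^\infty(\Omega)} < e$. Given $\epsilon > 0$, choose a smooth, bounded, non-decreasing function $\beta \colon \R \to \R$ that vanishes near $0$ and satisfies $|\beta(s) - s| \le \epsilon$ for $|s| \le \|w - u_1\|_{L^\infty(\Omega)}$. Set
\[
b(x, y) = -c(x)\beta\bigl(y - u_1(x)\bigr).
\]
Then $b$ is smooth and bounded with $b_y \le 0$. If $\epsilon$ is small enough, then $\|\Delta w + b(x, w)\|_{L^\infty(\Omega)} < e$, and Lemma \ref{lem:two} applies.
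\end{proof}

\end{document}
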